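\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\kl}{\mathrm{Kl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ep}{\mathrm{e}_p}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
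\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Bilinear forms over sets with small sumsets]{Bilinear forms with trace functions over sets with small sumsets, and Sato--Tate below the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound bilinear forms with trace functions over two subsets of $\bF_p$, one of which is arbitrary. If the other has bounded doubling, we save a power of $p$ once both sets have more than $p^{3/8+\varepsilon}$ elements, for every irreducible sheaf with infinite monodromy. This lowers the exponent $3/7$, obtained by Xi for hyper-Kloosterman sums, to the exponent known for intervals, and gives Sato--Tate laws in the same range. For classical Kloosterman sums we pass the P\'olya--Vinogradov barrier without bounded doubling: it is enough that an iterated sumset of one of the two sets, of a suitable fixed order, has at most $p^{1-\varepsilon}$ elements.
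\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Backgrounds}
Let $p$ be a prime and $K:\bF_p\to\bC$ a bounded function. For complex coefficients $\bal,\bbe$ supported on non-empty sets $\cM,\cN\subseteq\bF_p$, put
\[
\cB(\bal,\bbe;K)=\sum_{m\in\cM}\sum_{n\in\cN}\alpha_m\beta_nK(mn).
\]
The problem is to improve on the trivial bound $\|\bal\|_2\|\bbe\|_2(|\cM||\cN|)^{1/2}$ for sets that are as small and as general as possible. With $\ep(x)=\exp(2\pi ix/p)$, the basic example is the hyper-Kloosterman sum
\[
\kl_k(a,p)=p^{\frac{1-k}2}\sum_{\substack{x_1,\dots,x_k\in\bF_p^\times\\ x_1\cdots x_k=a}}\ep(x_1+\dots+x_k).
\]
The following results are the closest to ours.
\begin{itemize}
\item Xi \cite[Theorem 1.1]{Xi} obtained cancellation for arbitrary sets in the P\'olya--Vinogradov range $|\cM|>p^{1/2+\varepsilon}$, $|\cN|>p^\varepsilon$. He treated bountiful sheaves, and symmetric powers of Kloosterman sums and of Frobenius traces of elliptic curves.
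\item For $K=\kl_k$, Xi \cite[Theorem 1.2]{Xi} went below this range when $|\cN+\cN|\le\lambda|\cN|$ with $\lambda$ fixed. For sets of size at most $p^{1/2}$ his condition is $|\cM|^{4/3}|\cN|>p^{1+\varepsilon}$, which gives the exponent $3/7$ for sets of equal size.
\item For $K=\kl_k$ and two intervals, Kowalski, Michel and Sawin \cite{KMS17,KMS20} reached $3/8$. Bag and Shparlinski \cite{BS} obtained $5/13$ for one interval and one arbitrary set. Fouvry, Kowalski, Michel and Sawin \cite{FKMS} obtained $3/8$ for all irreducible sheaves with non-solvable monodromy, when $\cM$ is arbitrary and $\cN=[N,2N)$.
\item The group $\SL_2(\bF_p)$ was used in the case $K=\kl_2$ by Shkredov \cite{Sh} and by Pascadi \cite{Pa}. For two intervals of length $p^{1/2}$, Blomer and Pascadi \cite{BP} save $p^{-1/32+\varepsilon}$.
\end{itemize}

\subsection{Main results}
Call a middle-extension $\ell$-adic sheaf on $\bA^1_{\bF_p}$ \emph{admissible} if it is pure of weight $0$ and geometrically irreducible, and its geometric monodromy group is infinite. This includes all the sheaves in \cite[Theorem 1.1]{Xi}, and in particular those of $\kl_k(a\,\cdot,p)$ for $k\ge2$ and $a\in\bF_p^\times$. We write
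\[
M_*=\min\{|\cM|,p^{1/2}\},\qquad N_*=\min\{|\cN|,p^{1/2}\}.
\]

\begin{theorem}\label{thm:main}
Let $K$ be the trace function of an admissible sheaf $\cF$. Let $\cM,\cN\subseteq\bF_p$ with $|\cN+\cN|\le\lambda|\cN|$. For every integer $r\ge4$ we have
\[
\cB(\bal,\bbe;K)\ll\|\bal\|_2\|\bbe\|_2(|\cM||\cN|)^{\frac12}\Big(\frac{p^{\frac34+\frac Cr}}{M_*N_*}\Big)^{\frac1{2r}},
\]
where $C=C_0\log^6(2\lambda)$ with $C_0$ absolute. The implied constant depends only on $r$, $\lambda$ and the conductor of $\cF$.
\end{theorem}

Taking $r=\max\{4,\lceil 2C/\varepsilon\rceil\}$ gives the following.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, let $\|\bal\|_\infty,\|\bbe\|_\infty\le1$ and $\varepsilon>0$. If
\begin{equation}\label{eq:range}
M_*N_*>p^{\frac34+\varepsilon},
\end{equation}
then $\cB(\bal,\bbe;K)\ll|\cM||\cN|p^{-\delta}$ with $\delta\gg\varepsilon^2/\log^6(2\lambda)$. In particular, there is a power saving for $\min\{|\cM|,|\cN|\}>p^{\frac38+\varepsilon}$.
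\end{corollary}

Thus sets of bounded doubling have the same range as intervals. The exponent $3/7$ in \cite{Xi} comes from a bound for the multiplicative energy of a generalized arithmetic progression. We do not estimate this energy. Instead we show, by a short lattice argument, that the ratios with many representations account for few pairs and can be discarded.

For classical Kloosterman sums, much less structure is needed to pass $p^{1/2}$. Let $l\cN$ denote the $l$-fold sumset $\cN+\dots+\cN$.

\begin{theorem}\label{thm:sumset}
For each $\varepsilon\in(0,1)$ there are a positive integer $l$ and a number $\delta>0$ with the following property. If $K=\kl_2(a\,\cdot,p)$ with $a\in\bF_p^\times$, and $\cM,\cN\subseteq\bF_p$ satisfy
\[
|\cM|\le p^{\frac12},\qquad |l\cN|\le p^{1-\varepsilon},
\]
then
\[
\cB(\bal,\bbe;K)\ll_\varepsilon\|\bal\|_2\|\bbe\|_2\,p^{\frac12-\delta}.
\]
\end{theorem}

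This is non-trivial for $|\cM||\cN|>p^{1-\delta}$. It applies to every subset $\cN$ of a progression of bounded dimension and volume $p^{1-2\varepsilon}$, however sparse. By Pl\"unnecke's inequality it also applies when $|\cN|\le p^{1/2}$ and $\lambda$ is a small power of $p$. In the latter case we have explicit exponents.

\begin{theorem}\label{thm:explicit}
Let $K=\kl_2(a\,\cdot,p)$ with $a\in\bF_p^\times$. If $|\cM|,|\cN|\le p^{1/2}$ and $|\cN+\cN|\le\lambda|\cN|$, then
\[
\cB(\bal,\bbe;K)\ll\|\bal\|_2\|\bbe\|_2\,\lambda^{\frac14}p^{\frac12-\frac1{128}}
\]
with an absolute implied constant.
\end{theorem}

For sets of size about $p^{1/2}$ this allows $\lambda\le p^{1/32-\varepsilon}$. In the same situation \cite[Theorem 1.2]{Xi} requires $\lambda$ to be fixed, and its saving is at best $p^{-1/(288\lambda)}$.

One would like a power saving for two arbitrary sets of size $p^{1/2}$, and we do not prove this. For $\kl_2$, Theorem \ref{thm:sumset} leaves only the case where both $l\cM$ and $l\cN$ have more than $p^{1-\varepsilon}$ elements. Theorems \ref{thm:sumset} and \ref{thm:explicit} rest on an identity special to $\kl_2$. Also, unlike \cite{Xi}, we do not obtain polynomial dependence on the conductor in Theorem \ref{thm:main}.

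\subsection{Sato--Tate distributions}
Fix $A,B\in\bZ[t]$ such that $E(t):y^2=x^3+A(t)x+B(t)$ has non-zero discriminant $\varDelta(t)$ and non-constant $j$-invariant. For $t\in\bF_p$ with $\varDelta(t)\ne0$, put $a_p(t)=p+1-|E(t)(\bF_p)|$.

\begin{theorem}\label{thm:ST}
Fix $\varepsilon>0$ and $\lambda\ge1$. For each large prime $p$ let $a\in\bF_p^\times$, and let $\cM,\cN\subseteq\bF_p$ satisfy \eqref{eq:range} and $|\cN+\cN|\le\lambda|\cN|$. As $p\to\infty$, each of the families
\[
\big(\kl_2(amn,p)\big)_{m\in\cM,\,n\in\cN},\qquad
\big(a_p(mn)/\sqrt p\big)_{m\in\cM,\,n\in\cN,\,\varDelta(mn)\neq0}
\]
equidistributes in $[-2,2]$ for the measure $\frac1{2\pi}\sqrt{4-x^2}\,\mathrm dx$.
\end{theorem}

The corresponding results in \cite{Xi} need no doubling condition, but require one of the sets to be larger than $p^{1/2+\varepsilon}$.

Section \ref{sec:sheaves} contains the complete sum estimates. Theorems \ref{thm:main}--\ref{thm:ST} are proved in Sections \ref{sec:main}--\ref{sec:ST}, in that order. Throughout, $p$ is assumed large in terms of the fixed parameters, since the bounds are trivial otherwise.

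\section{Trace functions and sheaves}\label{sec:sheaves}

The method of this section is that of \cite{FKM15,FKMS}. We include proofs in order to have the statements in the form we need.

Let $\cF$ be admissible. Its conductor is its rank plus $\sum_x(1+\mathrm{Swan}_x(\cF))$, the sum being over its singularities in $\bP^1$. Implied constants may depend on the conductor. For each power $q$ of $p$, we also write $K$ for the trace function over $\bF_q$. In this section $K$ is redefined to be $0$ at the singularities.

\subsection{Sums of products}

\begin{proposition}\label{prop:products}
There is a Galois-stable set $T=T^{-1}$ of $O(1)$ invertible affine maps of $\overline{\bF}_p$, containing the identity, with the following property. Let $\gamma_1,\dots,\gamma_s$ be invertible affine maps over $\bF_q$, and let $K_j\in\{K,\overline K\}$. If there is an index $i$ such that $\gamma_i\gamma_j^{-1}\notin T$ for all $j\ne i$, then
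\[
\sum_{x\in\bF_q}\prod_{j\le s}K_j(\gamma_jx)\ll_s q^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $G$ be the geometric monodromy group. Its identity component $G^0$ is non-trivial and semisimple \cite[1.3.9]{De}. It has no non-zero invariant vector, because it is normal and $G$ acts irreducibly. The Lie algebra $\fg$ of $G$ is a subsheaf of $\cF\otimes\cF^\vee$ on a dense open set, and is defined over $\bF_p$. Its geometric constituents have bounded conductor. They are ideals of $\fg$, so they have rank at least $3$. Let $T$ be the set of $\gamma$ for which $\fg$ and $\gamma^*\fg$ have a common geometric constituent.

The set $T$ is a union of $O(1)$ cosets of the stabilizers $\Gamma_\fa$ of the constituents $\fa$, so we have to bound $|\Gamma_\fa|$. The Fourier transform of $\fa$ has generic rank $n$ with $1\le n\ll1$ (see \cite[Chapter 8]{Ka}). If $\Gamma_\fa$ contained a non-trivial translation, this transform would be invariant under a non-trivial Artin--Schreier twist. Taking determinants would give $p\mid n$, which is impossible. Hence $\Gamma_\fa$ embeds in $\overline{\bF}_p^\times$ and fixes a point, which we may take to be $0$.

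Let $\gamma\in\Gamma_\fa$ have order $t$. If $\fa$ has a singularity in $\mathbf G_m$, its orbit consists of $t$ singularities, so $t\ll1$. Otherwise $\fa$ descends through $x\mapsto x^t$, so $t$ divides $\mathrm{Swan}_0(\fa)+\mathrm{Swan}_\infty(\fa)$. This sum is non-zero, as the tame fundamental group of $\mathbf G_m$ is abelian. Again $t\ll1$, and therefore $|\Gamma_\fa|\ll1$.

The Lie algebra of the geometric monodromy group of $\bigoplus_j\gamma_j^*\cF$ is a subsheaf of the semisimple sheaf $\bigoplus_j\gamma_j^*\fg$, and it projects onto each summand. By hypothesis the $i$-th summand shares no constituent with the others, so it is contained in this Lie algebra. The monodromy group thus contains $G^0$ acting on the $i$-th factor alone. The tensor product attached to our sum then has no geometric coinvariants, and Deligne's theorem \cite{De} gives the bound.
\end{proof}

\subsection{A complete sum in three variables}
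We quote Xu's stratification principle \cite{Xu} in the form proved in \cite[Section 2]{FKMS}. Complexity is understood in the sense of \cite{SFFK}.

\begin{lemma}\label{lm:Xu}
Let $t(\cdot\,;q)$ be the trace functions of a complex on $\bA^n_{\bF_p}$ that is mixed of integral weights. Suppose that, for some positive integer $s$,
\[
\sum_{\bb\in\bF_q^n}|t(\bb;q)|^{2s}\ll q^A\quad\text{for all powers $q$ of $p$}.
\]
Then for each integer $w$ there is a closed subvariety $X_w$ of dimension at most $A-sw$ such that $t(\bb;p)\ll p^{(w-1)/2}$ for $\bb\notin X_w$. This last implied constant and the total degree of $X_w$ are bounded in terms of $n$ and the complexity.
\end{lemma}

Let $T_0$ be the set of $t$ such that $x\mapsto tx$ lies in $T$. Let $\cZ$ be the variety of triples $z=(x_1,x_2,y)$ with $x_1x_2\neq0$ and $x_1/x_2\notin T_0$. Put
\[
F_z(b)=K(x_1(y+b))\overline{K(x_2(y+b))}.
\]

\begin{proposition}\label{prop:moment}
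For $r\ge4$ and $V=\lceil p^{3/r}\rceil$ we have
\[
\sum_{z\in\cZ(\bF_p)}\Big|\sum_{1\le b\le V}F_z(b)\Big|^{2r}\ll_r V^{2r}p^{3/2}.
\]
\end{proposition}

\begin{proof}
For $\bb\in\bF_q^{2r}$ put
\[
\varPi(\bb;q)=\sum_{z\in\cZ(\bF_q)}\prod_{j\le r}F_z(b_j)\overline{F_z(b_{j+r})}.
\]
By the trace formula, these are the trace functions of a direct image with compact support. That complex is mixed of integral weights by \cite{De}, and has bounded complexity by \cite{SFFK}. With $s=\lfloor r/3\rfloor$ we have
\begin{equation}\label{eq:dual}
\sum_{\bb\in\bF_q^{2r}}|\varPi(\bb;q)|^{2s}
=\sum_{z_1,\dots,z_{2s}\in\cZ(\bF_q)}\Big|\sum_{b\in\bF_q}\prod_{i\le s}F_{z_i}(b)\overline{F_{z_{i+s}}(b)}\Big|^{2r}.
\end{equation}

Call two affine maps $\gamma,\gamma'$ related if $\gamma'\gamma^{-1}\in T$. Each $z_i$ supplies two maps $b\mapsto x_1(y+b)$ and $b\mapsto x_2(y+b)$, which are not related to each other. By Proposition \ref{prop:products}, the inner sum is $O(q^{1/2})$ unless each of the $4s$ maps is related to a map supplied by another index.

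For such an exceptional tuple, join two indices when they supply related maps. A connected component has $n\ge2$ vertices. Order them so that each vertex after the first has an earlier neighbour. There are at most $q^3$ choices for the first triple. For each later triple, one of its two maps has $O(1)$ possibilities, which leaves $O(q)$ choices. For the last triple this holds for both maps, which leaves $O(1)$ choices. The component therefore has $O(q^{n+1})=O(q^{3n/2})$ possibilities, and there are $O(q^{3s})$ exceptional tuples. So \eqref{eq:dual} is
\[
\ll q^{2r+3s}+q^{r+6s}\ll q^{2r+3s}.
\]

Lemma \ref{lm:Xu} now gives varieties $X_w$ of dimension at most $2r-s(w-3)$. A variety of dimension $D$ and bounded degree has $O(V^D)$ points in $[1,V]^{2r}$ (see \cite[Lemma 1.7]{Xu}). Since $V^s\ge p^{1/2}$, this box contains $O(V^{2r}p^{(3-w)/2})$ points of $X_w$ for $w=4,5,6$. We have $\varPi(\bb;p)\ll p^{3/2}$ outside $X_4$, $\varPi(\bb;p)\ll p^{w/2}$ on $X_w\setminus X_{w+1}$ for $w=4,5$, and trivially $\varPi(\bb;p)\ll p^3$ on $X_6$. Summing over the box completes the proof.
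\end{proof}

\section{Proof of Theorem \ref{thm:main}: discarding popular ratios}\label{sec:main}

\subsection{Ratios in generalized arithmetic progressions}
Let $\pi:\bZ^d\to\bF_p$ be a homomorphism and $B=\prod_{j\le d}[-H_j,H_j]$ a box. We write $\pi(B)$ for $\pi(B\cap\bZ^d)$. This is a symmetric progression of dimension $d$, and it is \emph{proper} if $\pi$ is injective on $B\cap\bZ^d$. We use the following case of a theorem of Sanders \cite[Theorem 1.1]{Sa}. Note that the only non-zero subgroup, $\bF_p$, is itself such a progression.

\begin{lemma}\label{lm:Sanders}
If $\cN\subseteq\bF_p$ and $|\cN+\cN|\le\lambda|\cN|$, then $2\cN-2\cN$ contains a proper symmetric progression of dimension $O(\log^62\lambda)$ and size $\gg_\lambda|\cN|$.
\end{lemma}

The next lemma takes the place of the energy estimate. The lattices in its proof are those used to study multiplicative energy by Konyagin \cite{Ko}, Kerr \cite{Ke}, and Alsetri and Shao \cite{AS}.

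\begin{lemma}\label{lm:ratios}
Let $\pi(B)$ be proper of dimension $d\ge1$, and let $V$ be large in terms of $d$. Assume that $H_j\ge2V^2$ for all $j$ and that $H=\prod_jH_j\le p^{1/2}$. Fix $n_0\in\bF_p$, put $\Omega=B\times(2V)^{-1}B$ and $Z=H^2V^{-d}$, and let
\[
\rho(y)=|\{(\mathbf x,\mathbf a)\in\Omega\cap\bZ^{2d}:n_0+\pi(\mathbf x)=y\pi(\mathbf a)\}|.
\]
Then there is a set $Y\subseteq\bF_p$ such that
\[
\rho(y)\ll_dV^{2d}\quad(y\notin Y),\qquad\sum_{y\in Y}\rho(y)\ll_dZ/V.
\]
\end{lemma}

\begin{proof}
The lattice $\Lambda_y=\{(\mathbf x,\mathbf a):\pi(\mathbf x)=y\pi(\mathbf a)\}$ has index $p$ in $\bZ^{2d}$. Subtracting one solution from the others gives $\rho(y)\le|\Lambda_y\cap2\Omega|$. The determinant of any $2d$ vectors of $\Lambda_y\cap2\Omega$ is a multiple of $p$, and its absolute value is at most $(2d)!\,(2/V)^dH^2<p$. Hence $\Lambda_y\cap2\Omega$ lies in a hyperplane.

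After rescaling $\Omega$ to a cube, we see that a hyperplane section of $2\Omega$ splits into $O_d(V^{2d-1})$ pieces, each with difference set inside $V^{-1}\Omega$. Consequently
\[
\rho(y)\ll_dV^{2d-1}|\Lambda_y\cap V^{-1}\Omega|.
\]
Let $Y$ be the set of $y$ with $\Lambda_y\cap V^{-1}\Omega\ne\{0\}$. The first assertion follows.

A point of $V^{-1}\Omega$ lying in two of the lattices satisfies $\pi(\mathbf x)=\pi(\mathbf a)=0$, so it is zero by properness. All half-sides of $V^{-1}\Omega$ are at least $1$, so this box has $O_d(ZV^{-2d})$ integer points. Therefore
\[
\sum_{y\in Y}\rho(y)\ll_d V^{2d-1}\sum_{y\in Y}\big(|\Lambda_y\cap V^{-1}\Omega|-1\big)\ll_dZ/V.\qedhere
\]
\end{proof}

\subsection{Reduction to a progression}
Let $\cP$ be the progression in Lemma \ref{lm:Sanders} and $d$ its dimension. Put
\[
V=\lceil p^{3/r}\rceil,\qquad\Theta=\Big(\frac{p^{\frac34+\frac{11d}r}}{M_*N_*}\Big)^{\frac1r}.
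\]
Then $\Theta\ge\max\{|\cM|^{-1},|\cN|^{-1},V^{-1}\}$. The terms in which $mn$ is zero or a singularity of $\cF$ contribute $O(\|\bal\|_2\|\bbe\|_2(|\cM|^{1/2}+|\cN|^{1/2}))$, which is acceptable. So we may assume that $0\notin\cM$ and that $K$ vanishes at the singularities.

Normalize $\|\bal\|_2=1$ and put $G(n)=\sum_m\alpha_mK(mn)$. By Cauchy's inequality it is enough to prove
\begin{equation}\label{eq:goal}
\sum_{n\in\cN}|G(n)|^2\ll|\cM||\cN|\Theta.
\end{equation}

Delete the half-sides of $\cP$ shorter than $1$. Shorten the others, keeping them at least $1$, so that their product is at most $p^{1/2}$ and is $\gg N_*$. Then delete those shorter than $2V^2$. If none remains, then $N_*\ll V^{2d}$, so $\Theta\gg1$ and \eqref{eq:goal} is trivial. Otherwise we obtain $\pi(B)\subseteq\cP$ of dimension $d'\le d$, satisfying the hypotheses of Lemma \ref{lm:ratios}, with
\begin{equation}\label{eq:H}
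H\gg N_*V^{-2d}.
\end{equation}

The Pl\"unnecke--Ruzsa inequality gives $|\cN+\pi(B/4)|\le|3\cN-2\cN|\le\lambda^5|\cN|$. By Ruzsa's covering lemma, $\cN$ is covered by $O(|\cN|/H)$ translates of $\pi(B/2)$; see \cite{TV} for both results. Thus \eqref{eq:goal} follows if, for every $n_0\in\bF_p$,
\begin{equation}\label{eq:S}
S:=\sum_{n\in n_0+\pi(B/2)}|G(n)|^2\ll|\cM|H\Theta.
\end{equation}

\subsection{Shift by $ab$}
We use the shifts of Vinogradov, Karatsuba and Friedlander--Iwaniec, as in \cite{KMS20,Xi}. Put $\cA=\pi((2V)^{-1}B)\setminus\{0\}$, so that $H|\cA|\asymp Z=H^2V^{-d'}$. For $a\in\cA$ and $1\le b\le V$ we have $\pi(B/2)-ab\subseteq\pi(B)$. By positivity,
\[
S\le\frac1{|\cA|V}\sum_{n\in n_0+\pi(B)}\sum_{a\in\cA}\sum_{1\le b\le V}|G(n+ab)|^2.
\]
Since $|G|^2\ll|\cM|$, Lemma \ref{lm:ratios} shows that the pairs with $n/a\in Y$ contribute $O(|\cM|H/V)$. For the other pairs we expand the square. The terms with $m_1/m_2\in T_0$ contribute $O(H)$. In the remaining terms we set $z=(am_1,am_2,n/a)$. This gives
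\[
S\ll\frac{|\cM|H}V+H+\frac H{ZV}\sum_{z\in\cZ(\bF_p)}\sigma(z)\Big|\sum_{1\le b\le V}F_z(b)\Big|,
\]
where $\sigma(x_1,x_2,y)=0$ for $y\in Y$, and otherwise
\[
\sigma(x_1,x_2,y)=\sum_{\substack{n\in n_0+\pi(B),\ a\in\cA\\ n=ay}}|\alpha_{x_1/a}\alpha_{x_2/a}|.
\]

There are $O(Z)$ pairs $(n,a)$ in all, and $O(V^{2d'})$ for each $y\notin Y$. Hence $\sum_z\sigma(z)\ll|\cM|Z$ and, by Cauchy's inequality, $\sum_z\sigma(z)^2\ll V^{2d'}Z$. By H\"older's inequality and Proposition \ref{prop:moment}, the sum over $z$ is
\[
\ll(|\cM|Z)^{1-\frac1r}(V^{2d'}Z)^{\frac1{2r}}(V^{2r}p^{\frac32})^{\frac1{2r}}
=|\cM|ZV\Big(\frac{V^{3d'}p^{\frac32}}{|\cM|^2H^2}\Big)^{\frac1{2r}}.
\]
By \eqref{eq:H}, the last factor is $\ll(V^{7d}p^{3/2}/(M_*N_*)^2)^{1/(2r)}\ll\Theta$. This proves \eqref{eq:S}, and with it Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:sumset}: expansion in $\SL_2(\bF_p)$}\label{sec:sumset}

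We split $\cM$ into an additively unstructured part and a few structured parts. The first is treated by a moment estimate, and the others by the Bourgain--Gamburd method.

\subsection{The Kloosterman transform}
Write $\bar v=1/v$ for $v\in\bF_p^\times$, and
\[
\widehat f(u)=p^{-\frac12}\sum_xf(x)\ep(xu),\qquad\kl(x)=p^{-\frac12}\sum_{v\ne0}\ep(xv+\bar v).
\]
The function $\kl$ is real, is bounded by $2$, and equals $\kl_2(\cdot,p)$ on $\bF_p^\times$. For $f$ supported on $\bF_p^\times$ and $n\in\bF_p$, define
\begin{equation}\label{eq:U}
Uf(n)=p^{-\frac12}\sum_mf(m)\kl(mn)=p^{-\frac12}\sum_{v\neq0}\widehat f(\bar v)\ep(nv).
\end{equation}
By Parseval's identity, $\|Uf\|_2\le\|f\|_2$. In Theorems \ref{thm:sumset} and \ref{thm:explicit} we may assume that $0\notin\cM$ and, after dilating $\cM$, that $a=1$. Then
\begin{equation}\label{eq:BU}
|\cB(\bal,\bbe;K)|\le p^{\frac12}\|\bbe\|_2\,\|\mathbf 1_{\cN}U\bal\|_2.
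\end{equation}

We need the finite field analogue of Weber's classical integral for Bessel functions. For $h,m,m'\ne0$,
\begin{align*}
\sum_{n\in\bF_p}\kl(mn)\kl(m'n)\ep(-hn)&=\sum_{\substack{v+v'=h\\ vv'\neq0}}\ep(m/v+m'/v')\\
&=p^{\frac12}\ep((m+m')\bar h)\kl(mm'\bar h^2)-1.
\end{align*}
The second step is the substitution $v=h/(1+s)$, $v'=hs/(1+s)$ with $s\neq0,-1$. Let $f$ be supported on $\cM$ with $\|f\|_2\le1$, and put
\[
\phi_f(h)=\sum_n|Uf(n)|^2\ep(-hn).
\]
Then $\phi_f(0)\le1$, and for $h\neq0$ the identity gives
\begin{equation}\label{eq:phi}
\begin{gathered}
\phi_f(h)=p^{-\frac12}Q(h)+O(|\cM|/p),\\
Q(h)=\sum_{m,m'}f(m)\overline{f(m')}\,\ep((m+m')\bar h)\kl(mm'\bar h^2).
\end{gathered}
\end{equation}

We also recall from \cite[Corollary 1.6]{FKM15} that, for $m_1,\dots,m_{2k}\in\bF_p^\times$,
\begin{equation}\label{eq:corr}
\sum_{x\in\bF_p}\prod_{j\le2k}\kl(m_jx)\ll_kp^{1/2},
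\end{equation}
unless every value occurs an even number of times among the $m_j$.

\begin{lemma}\label{lm:transfer}
Let $k\ge3$ and $\cM\subseteq\bF_p^\times$ with $|\cM|\le p^{1/2}$. Put $L_k(\cM)=\sum_y|\widehat{\mathbf 1_{\cM}}(y)|^{2k}$. If $f$ is supported on $\cM$ and $|f|\le p^{-1/4}$, then
\[
\sum_{h\in\bF_p}|\phi_f(h)|^{2k}\ll_k1+L_k(\cM).
\]
\end{lemma}

\begin{proof}
Put $W(x,y)=\sum_mf(m)\kl(mx)\ep(my)$. The equation
\[
m_1+\dots+m_k=m_{k+1}+\dots+m_{2k}
\]
has $p^{k-1}L_k(\cM)$ solutions in $\cM$, and $O(p^{k/2})$ tuples are exceptional for \eqref{eq:corr}. Expanding the power and summing first over $y$, we find
\[
\sum_{x,y}|W(x,y)|^{2k}\ll p^{1-\frac k2}\big(p^{1+\frac k2}+p^{k-\frac12}L_k(\cM)\big)=p^2+p^{\frac{k+1}2}L_k(\cM).
\]
By H\"older's inequality,
\[
|Q(h)|^{2k}\le p^{\frac{k-1}2}\sum_{m'\in\cM}|W(m'\bar h^2,\bar h)|^{2k}.
\]
The map $(m',h)\mapsto(m'\bar h^2,\bar h)$ is injective. Hence
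\[
p^{-k}\sum_{h\ne0}|Q(h)|^{2k}\ll p^{\frac{3-k}2}+L_k(\cM),
\]
and the lemma follows from \eqref{eq:phi}.
\end{proof}

\subsection{Spread multipliers}
Let $0<\gamma<1$. We call $a:\bF_p\to\bC$ \emph{$\gamma$-spread} if
\[
a(x)=\sum_y\mu(y)\ep(xy),\qquad\|\mu\|_1\le1,\quad\|\mu\|_\infty\le p^{-\gamma}.
\]
In that case $|a|\le1$, and $|a|^2$ is also $\gamma$-spread.

\begin{lemma}\label{lm:spread}
Let $\nu:\bF_p\to[0,1]$ satisfy $\sum_x\nu(x)\le1$ and
\[
\sum_y\Big|\sum_x\nu(x)\ep(xy)\Big|^{2k}\ge2p^\gamma.
\]
Then $\sum_x\nu(x)|a(x)|\ge p^{-1/(2k)}$ for some $\gamma$-spread function $a$.
\end{lemma}

\begin{proof}
The frequencies at which the inner sum has modulus less than $p^{-1/(2k)}$ contribute at most $1$ in total. Each other frequency contributes at most $1$, so there are at least $p^\gamma$ of them. Let $a$ be the average of their characters, each multiplied by the phase that makes the inner sum positive.
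\end{proof}

The next lemma uses the action of $\SL_2(\bF_p)$ on the projective line, as in \cite{Sh,Pa}. Its input is the flattening lemma of Bourgain and Gamburd \cite[Proposition 2]{BG}, which reads as follows. For $0<\theta<3/4$ there is $c>0$ such that, for large $p$, a symmetric probability measure $\nu$ on $\SL_2(\bF_p)$ satisfies $\|\nu*\nu\|_2<p^{-c}\|\nu\|_2$ whenever
\[
\|\nu\|_\infty<p^{-\theta},\qquad\|\nu\|_2>p^{-\frac32+\theta},\qquad(\nu*\nu)(\Gamma)<p^{-\theta}\ \text{ for all proper subgroups }\Gamma.
\]

\begin{lemma}\label{lm:BG}
There is $\kappa=\kappa(\gamma)>0$ such that $\|b\,U(af)\|_2\le p^{-\kappa}\|f\|_2$ for all $\gamma$-spread $a,b$ and all $f$ supported on $\bF_p^\times$.
\end{lemma}

\begin{proof}
Let $\mu_1,\mu_2$ be the coefficients of $a,b$. Put
\[
u(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad g_{y,y'}=u(y)\begin{pmatrix}0&-1\\1&0\end{pmatrix}u(y'),
\]
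so that $g_{y,y'}v=y-1/(v+y')$. On functions of mean zero on $\bP^1(\bF_p)$ define
\[
AF=\sum_{y,y'}\mu_1(y)\mu_2(y')\,F\circ g_{y,y'}.
\]
Extend $\widehat f$ by $\widehat f(\infty)=0$. It has mean zero because $f(0)=0$. By \eqref{eq:U}, $b\,U(af)$ is the Fourier transform of the function $v\mapsto(A\widehat f)(-v)$ on $\bF_p$. So it is enough to bound $\|A\|$.

Majorize $|\mu_1|$ and $|\mu_2|$ by probability measures that are bounded by $p^{-\gamma}$. Let $\mu$ be the resulting distribution of $g_{y,y'}$. We claim that $\mu(g\Gamma)\le p^{-\gamma}$ for every coset of a proper subgroup $\Gamma$. This is clear if for each $y$ there is at most one $y'$ with $g_{y,y'}\in g\Gamma$. Otherwise $\Gamma$ contains some $u(t)$ with $t\ne0$, and hence all $u(t)$. Two distinct conjugates of this unipotent group generate $\SL_2(\bF_p)$, so $\Gamma$ fixes $\infty$. The coset then determines $y=g_{y,y'}\infty$, and the claim follows.

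Let $\nu$ be the distribution of $g^{-1}g'$, where $g,g'$ are independent with distribution $\mu$. It is symmetric, and all its convolution powers satisfy the same bound on cosets. Repeated flattening with $\theta=\min\{\gamma/2,1/4\}$ gives $\|\nu^{*j}\|_2\le p^{-5/4}$ for some $j\ll_\gamma1$.

The functions of mean zero form an irreducible representation of dimension $p$. On it, $(AA^*)^j$ is the action of a complex measure whose modulus is at most $\nu^{*j}$. Plancherel's formula gives
\[
p\|A\|^{4j}\le|\SL_2(\bF_p)|\,\|\nu^{*j}\|_2^2\le p^{1/2}.
\]
Thus $\|A\|\le p^{-1/(8j)}$.
\end{proof}

We can now remove the multiplier $a$, assuming nothing about the support of $f$ except its size.

\begin{proposition}\label{prop:sparse}
There is $\eta=\eta(\gamma)>0$ such that $\|b\,Uf\|_2\le p^{-\eta}\|f\|_2$ for every $\gamma$-spread $b$ and every $f$ supported on a set $\cM\subseteq\bF_p^\times$ with $|\cM|\le p^{1/2}$.
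\end{proposition}

\begin{proof}
Normalize $\|f\|_2=1$. Let $\kappa=\kappa(\gamma/2)$, and fix an integer $k\ge\max\{3,2/\kappa\}$.

We remove subsets from $\cM$ one at a time. Suppose that the current set $\cM'$ has $L_k(\cM')\ge2p^{\gamma/2}$. Lemma \ref{lm:spread}, with $\nu=p^{-1/2}\mathbf 1_{\cM'}$, gives a $(\gamma/2)$-spread function $a$ with $\sum_{m\in\cM'}|a(m)|\ge p^{1/2-1/(2k)}$. Since $|a|\le1$, the set
\[
\cM''=\{m\in\cM':|a(m)|\ge\tfrac12p^{-1/(2k)}\}
\]
has at least $\frac12p^{1/2-1/(2k)}$ elements. Lemma \ref{lm:BG}, applied to the function equal to $f/a$ on $\cM''$ and to $0$ elsewhere, gives
\[
\|b\,U(f\mathbf 1_{\cM''})\|_2\le2p^{\frac1{2k}-\kappa}.
\]
We remove $\cM''$ and repeat. The process stops after at most $2p^{1/(2k)}$ steps, so the removed sets contribute at most $4p^{1/k-\kappa}\le4p^{-\kappa/2}$ in total.

The remaining set $\cM_0$ has $L_k(\cM_0)<2p^{\gamma/2}$. Let $\mu$ be the coefficients of $|b|^2$, so that $\|b\,Ug\|_2^2=\sum_h\mu(h)\phi_g(-h)$ for any $g$. Put $R=p^{\gamma/(16k)}$ and write $f\mathbf 1_{\cM_0}=f_1+f_2$, where $f_1$ is the part on which $|f|\le Rp^{-1/4}$. By H\"older's inequality and Lemma \ref{lm:transfer} for $f_1/R$,
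\[
\|b\,Uf_1\|_2^2\le R^2\Big(p^{-\gamma}\sum_h|\phi_{f_1/R}(h)|^{2k}\Big)^{\frac1{2k}}\ll R^2p^{-\frac\gamma{4k}}=R^{-2}.
\]
The support of $f_2$ has at most $p^{1/2}R^{-2}$ points. So \eqref{eq:phi} and $|\kl|\le2$ give $\phi_{f_2}(h)\ll R^{-2}$ for $h\ne0$, whence $\|b\,Uf_2\|_2^2\ll R^{-2}+p^{-\gamma}$. Any positive $\eta<\min\{\kappa/2,\gamma/(16k)\}$ therefore works.
\end{proof}

\subsection{Conclusion}
Put $\gamma=\varepsilon/3$ and $\eta=\eta(\gamma)$. Fix an integer $l>1/(2\eta)$ and let $\delta=\varepsilon/(8l)$. Let $\|\bal\|_2=1$ and $\nu=\mathbf 1_{\cN}|U\bal|^2$, and suppose that $\sum_n\nu(n)\ge p^{-2\delta}$. The $l$-fold additive convolution $\nu^{*l}$ is supported on $l\cN$, so
\[
\sum_y\Big|\sum_n\nu(n)\ep(ny)\Big|^{2l}=p\|\nu^{*l}\|_2^2\ge\frac{p^{1-4l\delta}}{|l\cN|}\ge p^{\varepsilon/2}\ge2p^\gamma.
\]
By Lemma \ref{lm:spread} and Proposition \ref{prop:sparse}, there is a $\gamma$-spread function $b$ with
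\[
p^{-\frac1{2l}}\le\sum_n|U\bal(n)|^2|b(n)|\le\|U\bal\|_2\|b\,U\bal\|_2\le p^{-\eta}.
\]
This contradicts the choice of $l$. Hence $\|\mathbf 1_{\cN}U\bal\|_2<p^{-\delta}$, and Theorem \ref{thm:sumset} follows from \eqref{eq:BU}.\qed

\section{Proof of Theorem \ref{thm:explicit}: incidence estimates}

We keep the notation of Section \ref{sec:sumset}, with $f=\bal$ and $\|f\|_2=1$. Define the probability measure $w(h)=|\widehat{\mathbf 1_{\cN}}(h)|^2/|\cN|$, and put $\omega(s)=\sum_hw(h)w(sh)$.

We use Rudnev's theorem \cite{Ru}: if $n\ll p^2$, then $n$ points and $n$ planes in $\bF_p^3$ have $O(n^{3/2}+tn)$ incidences, where $t$ is the largest number of collinear points. The count of $J$ below is a standard application of it; see \cite{AMRS}.

\begin{lemma}\label{lm:omega}
If $S\subseteq\bF_p^\times$ and $|S|\le3p^{1/2}$, then $\sum_{s\in S}\omega(s)\ll p^{-1/8}$.
\end{lemma}

\begin{proof}
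Write $N=|\cN|\le p^{1/2}$. By orthogonality, $pN^2\sum_{s\in S}\omega(s)$ is the number of solutions of $n_1-n_2=s(n_3-n_4)$ with $n_i\in\cN$ and $s\in S$. By Cauchy's inequality this is at most $N^{3/2}J^{1/2}$, where $J$ is the number of solutions of
\[
s(n_1-n_2)=s'(n_3-n_4),\qquad s,s'\in S,\quad n_i\in\cN.
\]
These solutions are the incidences between the $N^2|S|$ points $(n_1,s',s'n_4)$ and the $N^2|S|$ planes $sX_1-n_3X_2+X_3=sn_2$. A line contains at most $\max\{N,|S|\}$ of the points. Hence $J\ll N^3p^{3/4}+N^2p\ll Np^{7/4}$, which gives the lemma.
\end{proof}

We have $\mathbf 1_{\cN}\le|\cN|^{-1}\mathbf 1_{\cN+\cN}*\mathbf 1_{-\cN}$. Fourier inversion and Cauchy's inequality give
\[
\|\mathbf 1_{\cN}Uf\|_2^2\le\frac1{|\cN|}\sum_h|\widehat{\mathbf 1_{\cN+\cN}}(h)\,\widehat{\mathbf 1_{\cN}}(h)\,\phi_f(h)|
\le\lambda^{\frac12}\Big(\sum_hw(h)|\phi_f(h)|^2\Big)^{\frac12}.
\]
Since $w(0)\le p^{-1/2}$, another use of Cauchy's inequality and \eqref{eq:phi} yield
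\begin{equation}\label{eq:eighth}
\|\mathbf 1_{\cN}Uf\|_2^8\ll\lambda^2\Big(p^{-\frac12}+p^{-2}\sum_{h\ne0}w(h)|Q(h)|^4\Big).
\end{equation}

The additive characters in $Q(h)$ can be absorbed into the coefficients. Thus $|Q(h)|$ is at most the operator norm of the matrix $(\kl(mm'\bar h^2))_{m,m'\in\cM}$. With $D(x,y)=\sum_{m\in\cM}\kl(mx)\kl(my)$, it follows that
\[
|Q(h)|^4\le\sum_{m_1,m_2\in\cM}D(m_1\bar h^2,m_2\bar h^2)^2.
\]
Put $\tau(x,y)=\sum_{h\ne0}w(h)\mathbf 1_{\cM}(xh^2)\mathbf 1_{\cM}(yh^2)$. Then
\begin{equation}\label{eq:tauD}
\sum_{h\ne0}w(h)|Q(h)|^4\le\Big(\sum_{x,y}\tau(x,y)^2\Big)^{\frac12}\Big(\sum_{x,y}D(x,y)^4\Big)^{\frac12}.
\end{equation}
By \eqref{eq:corr},
\[
\sum_{x,y}D(x,y)^4=\sum_{m_1,\dots,m_4\in\cM}\Big(\sum_x\prod_{j\le4}\kl(m_jx)\Big)^2\ll p^2|\cM|^2+p|\cM|^4\ll p^3.
\]

On the other hand,
\[
\sum_{x,y}\tau(x,y)^2\le\sum_{s\neq0}|\cM\cap s^2\cM|^2\,\omega(s).
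\]
The weights $|\cM\cap s^2\cM|^2$ are at most $p$, and their sum is at most $2|\cM|^3\le2p^{3/2}$. The right side is therefore at most $p$ times the sum of the $\lceil2p^{1/2}\rceil$ largest values of $\omega$ on $\bF_p^\times$. This is $O(p^{7/8})$ by Lemma \ref{lm:omega}.

So \eqref{eq:tauD} is $O(p^{2-1/16})$, and \eqref{eq:eighth} gives $\|\mathbf 1_{\cN}Uf\|_2\ll\lambda^{1/4}p^{-1/128}$. Theorem \ref{thm:explicit} follows from \eqref{eq:BU}.\qed

\section{Equidistributions: Proof of Theorem \ref{thm:ST}}\label{sec:ST}

Write $\kl_2(at,p)$ or $a_p(t)/\sqrt p$ as $2\cos\theta(t)$ with $\theta(t)\in[0,\pi]$. Up to sign, and outside $O(1)$ values of $t$, this is the trace function of a sheaf of rank $2$, weight $0$, trivial determinant and bounded conductor. For large $p$ its geometric monodromy group is $\SL_2$, by \cite[Theorem 11.1]{Ka} in the first case and \cite[3.5.5]{De} in the second.

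For each fixed $k\ge1$, the middle extension of its $k$-th symmetric power is therefore admissible and has bounded conductor. The exceptional values of $t=mn$ arise from $O(|\cM|+|\cN|)$ pairs. So Corollary \ref{cor:main} gives
\[
\frac1{|\cM||\cN|}\sum_{m,n}\frac{\sin((k+1)\theta(mn))}{\sin\theta(mn)}\ll_kp^{-\delta}+|\cM|^{-1}+|\cN|^{-1},
\]
where the sum is over the pairs indexing the family. By \eqref{eq:range} both sets have more than $p^{1/4}$ elements, so the right side tends to $0$. Weyl's criterion for the Sato--Tate measure completes the proof.\qed

\end{document}
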